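\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{From conical singularities to suitable weak solutions\\ of the harmonic map flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the harmonic map flow from $\R^n$, $n\ge3$, into a closed manifold, for initial maps with finitely many conical singularities of arbitrary size and topological type. We first construct a weak solution whose blow-ups at these singularities are minimizing expanders. We then show, under a density condition on the target, that for a short time this solution is suitable and each time slice of its singular set has dimension at most $n-3$, one less than in the Chen--Struwe theorem. The condition holds for $S^2$ and $\R P^2$ when $n=3$, and for $S^k$, $k\ge3$, when $n<18-32/k$.
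\end{abstract}

\section{Introduction}

The orientation of a nematic liquid crystal is described by a map into $S^2$ or $\R P^2$. In the simplest model its energy is the Dirichlet integral, and it relaxes by the harmonic map flow. Near a point defect the map looks like a cone $\varphi(x/|x|)$, where $\varphi$ may have any degree. By Brezis--Coron--Lieb \cite{bcl}, the only nonconstant cones that minimize energy are the hedgehogs $Ox/|x|$, $O\in O(3)$. One therefore expects the flow to break a defect into finitely many simple ones. The general theory of weak solutions does not give this, since it allows whole curves of singularities.

Chen--Struwe \cite{cs} combined a Ginzburg--Landau relaxation with the monotonicity formula of Struwe \cite{st} to obtain global weak solutions into any closed manifold. Their estimate, and its refinement to time slices by Cheng \cite{ch}, allow a singular set of spatial dimension $n-2$. For minimizing maps, Schoen--Uhlenbeck \cite{su} obtain $n-3$. Lin--Wang \cite{lw1,lw3} showed that the approximations can lose energy only through harmonic two-spheres. Because of this possible loss, the limit is not known to be \emph{suitable}, that is, to satisfy the stationarity condition and the local energy inequality on which the regularity theorems of Feldman \cite{fe} and Chen--Li--Lin \cite{cll} rest. For targets that contain harmonic two-spheres, it is to our knowledge open whether suitable solutions exist, and whether some solution satisfies the bound $n-3$. The recent examples of Jiang--Li--Yu \cite{jly} show that stationarity alone does not imply this bound.

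For exactly homogeneous data one can look for self-similar solutions, called expanders. Equivariant ones were studied in \cite{bb,gr,ggm}. Deruelle--Lamm \cite{dl} constructed weak expanders for null-homotopic $\varphi$, with the bound $n-2$, and proposed expanders as the way to resolve maps with conical singularities. Deruelle \cite{de}, following a suggestion of Ilmanen, introduced a relative entropy for them. Li \cite{li} constructed minimizing expanders into a closed hemisphere. For $n\le6$ these are smooth, and he glued them into the Dirichlet problem on a ball. Smooth expanders are also used to start the network flow \cite{ins} and the Ricci flow \cite{gs} from conical singularities. A defect of nonzero degree, however, has no smooth expander.

Here we answer both questions, for a short time, for data with arbitrary conical singularities and for a class of targets that includes those of liquid crystal theory. We assume no symmetry, smallness or nondegeneracy.

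\subsection{The flow and its relaxation}

Let $n\ge3$ and let $N\subset\R^L$ be a closed manifold with second fundamental form $A$ and nearest point projection $\Pi$. The harmonic map flow is
\begin{equation}\label{hmf}
\pa_tu-\Delta u=A(u)(\na u,\na u),\qquad u(\cdot,0)=u_0.
\end{equation}
We write $\na_Xu=X^j\pa_ju$.

\begin{Definition}
A map $u\in H^1_{loc}(\R^n\times[0,\infty);N)$ is a weak solution if it satisfies (\ref{hmf}) in the sense of distributions and traces. It is suitable on $(0,T)$ if
\begin{gather}
\iint\big(|\na u|^2\,{\rm div}X-2\pa_iu\cdot\pa_ju\,\pa_iX^j-2\pa_tu\cdot\na_Xu\big)=0,\label{S}\\
\iint\big(2\psi|\pa_tu|^2+2\pa_tu\cdot\na_{\na\psi}u-|\na u|^2\pa_t\psi\big)\le\int\psi(\cdot,0)|\na u_0|^2\label{E}
\end{gather}
for all $X\in C_c^\infty(\R^n\times(0,T);\R^n)$ and all $0\le\psi\in C_c^\infty(\R^n\times[0,T))$.
\end{Definition}

As in \cite{cs}, let $F$ be a smooth nondecreasing function of ${\rm dist}^2(\cdot,N)$ that equals ${\rm dist}^2(\cdot,N)$ near $N$ and is constant outside a tubular neighborhood. The relaxed flow and its energy density are
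\begin{equation}\label{gl}
\pa_tv-\Delta v=-\ep^{-2}\na F(v),\qquad e=e(v)=|\na v|^2+2\ep^{-2}F(v).
\end{equation}

\subsection{Main result}

Let $P\subset\R^n$ be finite and $d(x)=\min\{1,{\rm dist}(x,P)\}$. We say that $u_0:\R^n\to N$ has \emph{conical singularities} at $P$ if it is locally Lipschitz off $P$ and there are $\alpha\in(0,1]$ and Lipschitz maps $\varphi_a:S^{n-1}\to N$, $a\in P$, with
\begin{equation}\label{data}
|\na u_0|\le C/d,\qquad |u_0(a+r\omega)-\varphi_a(\omega)|\le Cr^\alpha\quad(0<r\le1,\ |\omega|=1).
\end{equation}

Put $\rho(y)=e^{|y|^2/4}$. A \emph{minimizing expander} is a map $V(x/\sqrt t)$, where $V\in H^1_{loc}(\R^n;N)$ minimizes $\int|\na V|^2\rho\,dy$ under compactly supported changes. It solves the flow for $t>0$. Two constants of the target enter the result:
\[
\theta_N=\sup_f\frac{1}{2(n-2)|S^{n-1}|}\int_{S^{n-1}}|\na f|^2,\qquad E_N=\inf_\omega\int_{\R^2}|\na\omega|^2 .
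\]
Here $f:\R^n\to N$ runs over the $0$-homogeneous energy minimizing maps, and $\omega:\R^2\to N$ over the nonconstant smooth harmonic maps of finite energy.

\begin{Theorem}\label{main}
Let $u_0$ have conical singularities at $P$. There are a global weak solution $u$ of (\ref{hmf}), with $u(\cdot,t)\to u_0$ in $H^1_{loc}$ as $t\to0$, and a time $T>0$ with the following properties.
\begin{enumerate}
\item For $a\in P$, every sequence $\lambda_j\to0$ has a subsequence along which $u(a+\lambda_jx,\lambda_j^2t)$ converges, together with its spatial gradient, in $L^2_{loc}(\R^n\times(0,\infty))$ to a minimizing expander with initial value $\varphi_a(x/|x|)$.
\item If $\theta_N=0$, then $u$ is smooth on $\R^n\times(0,T)$.
\item If
\begin{equation}\label{gap}
\theta_N<E_N/4\pi,
\end{equation}
then $u$ is suitable on $(0,T)$ and smooth off a relatively closed set $\Sigma\subset\R^n\times(0,T)$. For every $t\in(0,T)$ the slice $\Sigma_t$ has Hausdorff dimension at most $n-3$, and it is finite if $n=3$.
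\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
Conclusion 3 holds for $n=3$ and $N=S^2$ or $\R P^2$, and for $N=S^k$ with $k\ge3$ and $n<18-32/k$. If $n=3$ and $N=S^2$, then for every $t\in(0,T)$ each singular point of $u(\cdot,t)$ has degree $0$ or $\pm1$, and at least $|\deg\varphi_a|$ of them lie within distance $C\sqrt t$ of $a$.
\end{Corollary}

\begin{Remark}
Compared with \cite{cs,ch}, the dimension of the singular set drops by one, and the corollary shows that for $S^2$ this is optimal. Compared with \cite{dl,li}, the data need not be homogeneous, null-homotopic or confined to a hemisphere. We do not settle the two questions for general finite-energy data or for all times.

The solution is a particular one. We insert a small minimizing expander at each singularity before running (\ref{gl}), and a localized form of the relative entropy of \cite{de,ins} keeps the solution almost minimizing. By (\ref{gap}), there is then too little energy to form a sheet of harmonic spheres.
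\end{Remark}

\section{Technical lemmas and the singular set of limit flows}

This section collects the identities for (\ref{gl}) and the properties of its limits. It then constructs minimizing expanders and estimates the singular set at low density. All solutions of (\ref{gl}) below are bounded by a constant $C(N)$, and each has bounded derivatives on compact subintervals of its open time interval. They satisfy
\begin{gather}
\frac{d}{dt}\int\psi e=\int\big(e\,\pa_t\psi-2\psi|\pa_tv|^2-2\pa_tv\cdot\na_{\na\psi}v\big),\label{en}\\
\int\big(e\,{\rm div}X-2\pa_iv\cdot\pa_jv\,\pa_iX^j-2\pa_tv\cdot\na_Xv\big)=0\label{stat}
\end{gather}
for $\psi$ and $X$ compactly supported in $x$.

\begin{Lemma}\label{weighted}
For $t\ne t_0$ put
\[
K=|t-t_0|^{1-n/2}\exp\frac{|x-x_0|^2}{4(t-t_0)},\qquad \cD=\pa_t+\frac{x-x_0}{2(t-t_0)}\cdot\na .
\]
If $\eta$ is smooth and compactly supported in $x$, then
\begin{equation}\label{wid}
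\frac{d}{dt}\int\eta Ke=\int\eta K\Big(\frac{2F(v)}{\ep^2(t-t_0)}-2|\cD v|^2\Big)+\int K\big(e\,\cD\eta-2\cD v\cdot\na_{\na\eta}v\big).
\end{equation}
\end{Lemma}

\pf Add (\ref{en}) with $\psi=\eta K$ to (\ref{stat}) with $X=\eta\na K$. \qed

Let $G_\tau(x)=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}$. For $z=(x,t)$ define
\[
\Theta(x,t,\tau)=\tau\int G_\tau(x-y)e(y,t)\,dy,\qquad \Psi(z,r)=r^{-2}\int_{r^2}^{2r^2}\Theta(x,t-\tau,\tau)\,d\tau .
\]
For $t<t_0$ and $\eta\to1$, (\ref{wid}) is the monotonicity formula of \cite{st,cs}:
\begin{equation}\label{mono}
\frac{d}{dt}\Theta(x_0,t,t_0-t)=-2\int G_{t_0-t}(x-x_0)\big((t_0-t)|\cD v|^2+\ep^{-2}F(v)\big)dx .
\end{equation}
Hence $\Psi$ is nondecreasing in $r$, and
\begin{equation}\label{mono2}
\Theta(x,t,\tau)\le\Theta(x,t',\tau+t-t')\quad(t'\le t),\qquad \Theta(x,t,\tau)\le\Psi((x,t+\tau),r)\quad(\tau\le r^2).
\end{equation}
Note also that $\int_{B_r(x)}e(\cdot,t)\le Cr^{n-2}\Theta(x,t,r^2)$.

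The next lemma is the small energy estimate of \cite{st,cs}. It follows from the Bochner inequality $(\pa_t-\Delta)e\le Ce^2$ by point picking and the mean value inequality. We write $Q_r(z)=B_r(x)\times(t-r^2,t]$.

\begin{Lemma}\label{small}
There are $\delta_0,C>0$, depending only on $n$ and $N$, with the following property. Let $v$ be a smooth solution of (\ref{gl}), or of (\ref{hmf}) with $e=|\na v|^2$, near $\overline{Q_r(z)}$. Suppose that $s^{2-n}\int_{B_s(x')}e(\cdot,t')\le\delta\le\delta_0$ whenever $B_s(x')\times\{t'\}\subset Q_r(z)$. Then $e\le C\delta r^{-2}$ on $Q_{r/2}(z)$.
\end{Lemma}

Consider solutions $v_k$ of (\ref{gl}) with parameters $\ep_k$, and an open interval $I$. Suppose that for each compact $J\subset I$ and large $k$, $v_k$ is defined for $t\in J$ and
\begin{equation}\label{tame}
\Theta_k(x,t,\tau)\le C(J)\qquad(x\in\R^n,\ t\in J,\ \tau\le1).
\end{equation}
By (\ref{en}), $v_k$ is bounded in $H^1_{loc}(\R^n\times I)$. Along a subsequence, $v_k\to u$ in $C(J;L^2_{loc})$ and $e(v_k)\,dxdt\rightharpoonup\mu=\mu_t\,dt$, where $\mu_t\ge|\na u|^2dx$ and $\mu_t(B_r)\le Cr^{n-2}$ for $r\le1$. Define $\Psi$ for $\mu$ by the same formula. Then $\Psi_k(z_k,r)\to\Psi(z,r)$ whenever $z_k\to z$. By (\ref{mono2}) and Lemma \ref{small}, there is $\delta_1=\delta_1(n,N)>0$ such that
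\begin{equation}\label{crit}
\Psi(z,r)<\delta_1\text{ for some }r>0\quad\Longrightarrow\quad e(v_k)\text{ is uniformly bounded near }z .
\end{equation}

If $\ep_k\to0$, we call $(u,\mu)$ a \emph{limit flow} and $v_k$ an \emph{approximating sequence}. We put
\[
\theta(z)=\lim_{r\to0}\Psi(z,r),\qquad \Sigma=\{\theta\ge\delta_1\}.
\]
A sequence of limit flows with common bounds (\ref{tame}) subconverges to a limit flow, by a diagonal argument. Monotonicity gives
\begin{equation}\label{usc}
\theta(z)\ge\limsup_j\theta_j(z_j)\qquad\text{if }z_j\to z .
\end{equation}
In particular $\Sigma$ is closed. The same compactness applies to the rescalings $u(x_0+\lambda_jx,t_0+\lambda_j^2t)$, $\lambda_j\to0$, with $\mu$ scaled accordingly. We call their limits \emph{blow-ups}.

\begin{Lemma}\label{limit}
Let $(u,\mu)$ be a limit flow.
\begin{enumerate}
\item The map $u$ takes values in $N$ and solves the flow in distributions. Off $\Sigma$ it is smooth, $\theta=0$, $\na v_k\to\na u$ in $L^2_{loc}$, and $e(v_k)\to|\na u|^2$ in $L^1_{loc}$.
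\item We have $\ep_k^{-2}F(v_k)\to0$ in $L^1_{loc}(\R^n\times I)$.
\end{enumerate}
\end{Lemma}

\pf Part 1 is the passage to the limit in \cite{cs}, which is a local argument. Part 2 is known from the work of Lin--Wang \cite{lw1,lw3}; we include a short proof.

Let $\zeta\le\mu$ be a weak limit of $\ep_k^{-2}F(v_k)\,dxdt$, restricted to a compact set of small diameter, and suppose that its mass $m$ is positive. By part 1 it is carried by $\Sigma$. By (\ref{mono}),
\[
\iint_{t'<t}G_{t-t'}(x-x')\,d\zeta(x',t')\,d\zeta(x,t)<\infty .
\]
For $z\in\Sigma$ we have $\Psi(z,r)\ge\delta_1$, and (\ref{tame}) controls the Gaussian tail. So $\mu(Q_r(z))\ge cr^n$ for small $r$. Hence the support of $\zeta$ meets at most $Cr^{-n}$ cubes of a parabolic grid of size $r$. By the Cauchy--Schwarz inequality, the pairs with $|x-x'|\le Cr$ and $|t-t'|\le r^2$ have $\zeta\otimes\zeta$-measure at least $cm^2r^n$. Those among them with $|t-t'|\le\delta r^2$ have measure at most $C\delta mr^n$.

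Fix $\delta$ small. By symmetry, the pairs with $\delta r^2<t-t'\le r^2$ contribute a fixed positive amount to the double integral. Summing over $r^2=\delta^j$ gives a contradiction. \qed

We next construct the expanders that will be inserted. Minimizing the weighted energy on large balls is a familiar device for mean curvature flow \cite{il}, and for hemispheres the lemma is due to Li \cite{li}.

\begin{Lemma}\label{expander}
Let $\varphi:S^{n-1}\to N$ be Lipschitz and $\bar\varphi(x)=\varphi(x/|x|)$. There are a minimizing expander $h(x,t)=V(x/\sqrt t)$ and constants $C,R_0$ such that $\Theta_h\le C$ everywhere, and $h$ is smooth for $|x|\ge R_0\sqrt t$ with
\begin{equation}\label{hout}
|\na h|\le C/|x|,\qquad |h-\bar\varphi|\le C\sqrt t/|x| .
\end{equation}
\end{Lemma}

\pf Let $U$ minimize $\int_{B_R}|\na U|^2\rho$ with $U=\bar\varphi$ on $\pa B_R$. Put
\[
\Lambda=\int_{S^{n-1}}|\na\varphi|^2,\quad p(r)=\int_{S^{n-1}}|\pa_rU(r\omega)|^2,\quad b(r)=\int_{S^{n-1}}|\na_\omega U(r\omega)|^2,\quad H=b-r^2p .
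\]
Radial inner variations give, for almost every $r<R$,
\begin{equation}\label{poh}
\rho(r)r^{n-2}H(r)=\int_{B_r}\big(n-2+\tfrac12|y|^2\big)|\na U|^2\rho .
\end{equation}
So $H\ge0$ is locally absolutely continuous on $(0,R]$, and $H'=(2(n-2)r+r^3)p$.

Extend $U$ by $\bar\varphi$, compare it with $U(\lambda y)$, and let $\lambda\downarrow1$. This shows that the right side of (\ref{poh}) at $r=R$ is at most $\rho(R)R^{n-2}\Lambda$. Hence $0\le H\le\Lambda$ and $\int_0^Rr^3p\,dr\le\Lambda$. Since also $(r^{n-2}H)'\ge(n-2)r^{n-3}(b+r^2p)$, we obtain
\begin{equation}\label{apriori}
\int_{B_r}|\na U|^2\le\int_{B_r}|\na\bar\varphi|^2,\qquad \|U(r\,\cdot)-\varphi\|_{L^2(S^{n-1})}\le\sqrt\Lambda/r .
\end{equation}
By Luckhaus' theorem \cite{lu}, a sequence of minimizers that is bounded in $H^1_{loc}$ subconverges strongly to a minimizer. Letting $R\to\infty$ gives a minimizer $V$ that satisfies (\ref{apriori}). These two estimates imply $h(\cdot,t)\to\bar\varphi$ strongly in $H^1_{loc}$ as $t\to0$.

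The stationarity of $V$ is exactly (\ref{stat}) for $h$, with $e=|\na h|^2$. Taking $X=\psi x/2t$ in it gives (\ref{en}). The energy grows polynomially, so (\ref{mono2}) holds for $h$, and
\[
\Theta_h(x,t,\tau)\le(\tau+t)\int G_{\tau+t}(x-y)|\na\bar\varphi|^2dy\le C\min\{1,(\tau+t)/|x|^2\}.
\]
Thus $r^{2-n}\int_{B_r(y)}|\na V|^2\le C|y|^{-2}$ for $r\le1$. On balls of radius $c/|y|$ the weight is nearly constant, so the small energy theorem for minimizers \cite{su} shows that $V$ is smooth for large $|y|$. Lemma \ref{small} and interior estimates now give $|\na h|+\sqrt t\,|\pa_th|\le C/|x|$ for $|x|\ge R_0\sqrt t$. Integrating in $t$ gives the second bound in (\ref{hout}). \qed

The last lemma combines Federer's dimension reduction (see \cite{si}) with the extraction of a harmonic sphere by the method of Lin \cite{lin} and Lin--Wang \cite{lw1}.

\begin{Lemma}\label{low}
Let $(u,\mu)$ be a limit flow with $\theta<E_N/4\pi$ on $\R^n\times\{t_0\}$. Then $\dim\Sigma_{t_0}\le n-3$. If $n=3$, then $\Sigma_{t_0}$ is discrete.
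\end{Lemma}

\pf {\it Step 1. Reduction.} Let $\theta_*<E_N/4\pi$. Call a limit flow on $\R^n\times\R$ a \emph{cone of order $j$} if there are an approximating sequence $v_k$ and a $j$-dimensional subspace $Y$ such that, for every compact $\mathcal K\subset\{t<0\}$,
\begin{itemize}
\item[(a)] $\Theta_k(x,t,\tau)\le\theta_*$ for $(x,t)\in\mathcal K$, $\tau\le1$ and large $k$;
\item[(b)] $2t\pa_tv_k+x\cdot\na v_k\to0$ and $\na_Yv_k\to0$ in $L^2(\mathcal K)$.
\end{itemize}
By (\ref{mono}) and (\ref{mono2}), a blow-up at a point where $\theta<\theta_*$ is a cone of order $0$.

A blow-up of a cone of order $j$ at $(\xi,0)$, with $\xi\notin Y$, is a cone of order $j+1$. Indeed, (a) and the invariance along $Y$ are inherited, and the first part of (b) follows again from (\ref{mono}). For $w_k=v_k(\xi+\lambda x,\lambda^2t)$ with $\lambda$ fixed, (b) gives
\[
\xi\cdot\na w_k+\lambda(2t\pa_tw_k+x\cdot\na w_k)\to0\quad\text{in }L^2(\mathcal K).
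\]
The bracket is bounded in $L^2(\mathcal K)$ independently of $\lambda$. Hence $\xi\cdot\na w_k\to0$ along a diagonal sequence.

Suppose that $\cH^s(\Sigma_{t_0})>0$ for some $s>n-3$. Blow up at a point where $\cH^s_\infty$ has positive upper density on $\Sigma_{t_0}$, along scales that realize it. By (\ref{usc}) we get a cone of order $0$, for some $\theta_*<E_N/4\pi$, with $0\in\Sigma_0$ and $\cH^s(\Sigma_0)>0$. While the order is at most $n-3$ we can repeat this at a point outside $Y$. We arrive at a cone of order $n-2$ with $(0,0)\in\Sigma$.

If $n=3$ and $x_j\to x_0$ in $\Sigma_{t_0}$ with $x_j\ne x_0$, blow up at $(x_0,t_0)$ with $\lambda_j=|x_j-x_0|$. The limit has a singular point $(\xi,0)$ with $|\xi|=1$, and a blow-up there is again a cone of order $n-2$ with $(0,0)\in\Sigma$. It therefore suffices to prove that $\mu=0$ on $\{t<0\}$ for every cone of order $n-2$.

{\it Step 2. The energy lies on a plane.} Write $x=(x',x'')\in\R^2\times Y$. Use (\ref{stat}) with $X=\eta(x)G_{|t|}(x)(x',0)$, where $\eta$ is a cutoff function. With $\cD=\pa_t+\frac{x}{2t}\cdot\na$, this gives
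\[
\int\eta G_{|t|}\Big(2(e-|\na'v_k|^2)-\frac{|x'|^2}{2|t|}e-2\cD v_k\cdot\na_{x'}v_k\Big)=O\Big(\int G_{|t|}|x||\na\eta|\,e\Big).
\]
Integrate over a compact interval of negative times, let $k\to\infty$, and then let $\eta\to1$. By (b) and Lemma \ref{limit}, only the middle term on the left remains. So $\mu$ is carried by $\{x'=0\}$ for $t<0$.

It follows that $x\cdot\na v_k\to0$, and hence $\pa_tv_k\to0$, in $L^2_{loc}(\{t<0\})$. Now (\ref{en}) and (\ref{stat}) show that $\mu$ is invariant in $t$ and $x''$. Thus $\mu_t=c_0\cH^{n-2}\llcorner Y$ for $t<0$. Suppose that $c_0>0$. Then $\theta=c_0/4\pi\ge\delta_1$ on $Y\times(-\infty,0)$.

{\it Step 3. A harmonic sphere.} The functions
\[
f_k(x'',t)=\int_{|x'|<1}\big(|\na''v_k|^2+|\pa_tv_k|^2\big)dx'
\]
tend to $0$ in $L^1(\{|x''|<1\}\times(-3,-1))$. By the weak type maximal inequality, there are $|x_k''|<1/2$ and $t_k\in(-5/2,-3/2)$ with
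\begin{equation}\label{maxf}
\sup_{0<r<1/2}r^{-n}\int_{|x''-x_k''|<r,\ |t-t_k|<r^2}f_k\to0 .
\end{equation}
The function $M_k(r)=\max_{|x'|\le1/2}\Psi_k((x',x_k'',t_k),r)$ is continuous and nondecreasing, and it tends to $0$ as $r\to0$. For fixed $r$ we have $\liminf_kM_k(r)\ge\delta_1$. So there are $r_k\to0$ with $M_k(r_k)=\delta_1/2$. The maximum is attained at points $x_k'\to0$, since $\theta=0$ off $Y$.

Rescale $v_k$ by $r_k$ about $(x_k',x_k'',t_k)$. The resulting maps $w_k$ solve (\ref{gl}) with parameter $\ep_k/r_k$. By (\ref{maxf}), $\na''w_k$ and $\pa_tw_k$ tend to $0$ in $L^2_{loc}$, so the limit energy measure is invariant in $x''$ and $t$. For this measure, therefore, $\Psi(z,1)\le\delta_1/2$ for every $z$, with equality at $z=0$. By (\ref{crit}), $e(w_k)$ is locally bounded. Hence $w_k$ subconverges to a bounded smooth map $\omega(x')$ without loss of energy. Condition (a) gives $\Psi(0,r)\le\theta_*$ for all $r$, and so
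\[
0<\int_{\R^2}e(\omega)\le4\pi\theta_*<E_N .
\]
If $\ep_k/r_k\to0$, then $\omega$ is a nonconstant harmonic map into $N$, which contradicts the definition of $E_N$. Otherwise we may assume $r_k/\ep_k\to\kappa<\infty$. Then $\Delta\omega=\kappa^2\na F(\omega)$ and $e(\omega)=|\na\omega|^2+2\kappa^2F(\omega)$. The two-dimensional Pohozaev identity gives $\kappa^2F(\omega)\equiv0$. So $\omega$ is a bounded harmonic function and $e(\omega)=0$, again a contradiction. \qed

\section{Proof of the main theorem}

After a scaling we may assume that the points of $P$ are at distance at least $10$ from each other. Let $h_a$ be the expander of Lemma \ref{expander} for $\varphi_a$, translated to $a$. For small $\sigma>0$ define
\[
u_0^\sigma=\Pi\big(\eta_ah_a(\cdot,\sigma)+(1-\eta_a)u_0\big)\quad\text{on }B_1(a),\qquad u_0^\sigma=u_0\quad\text{elsewhere}.
\]
Here $\eta_a$ is a standard cutoff function, equal to $1$ on $B_{\sigma^{1/4}}(a)$ and supported in $B_{2\sigma^{1/4}}(a)$. Constants below do not depend on $\sigma$ or $\ep$. By (\ref{data}) and (\ref{hout}), $u_0^\sigma\to u_0$ in $H^1_{loc}$, and
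\begin{equation}\label{glue}
|\na u_0^\sigma|\le C/d\quad\text{if }d\ge R_0\sqrt\sigma,\qquad |u_0^\sigma-h_a(\cdot,\sigma)|\le C|x-a|^\alpha\quad\text{on }B_1(a).
\end{equation}

Let $v=v^{\sigma,\ep}$ solve (\ref{gl}) for $t>\sigma$ with $v(\cdot,\sigma)=u_0^\sigma$. It exists globally because $\na F$ is bounded and Lipschitz. We have $G_\tau*|x|^{-2}\le C\min\{|x|^{-2},\tau^{-1}\}$, and the balls $B_{R_0\sqrt\sigma}(a)$ carry energy at most $C\sigma^{(n-2)/2}$. Together with $\Theta_{h_a}\le C$, this gives
\[
\Theta(x,\sigma,\tau)\le C(1+\tau)\quad\text{for all }x,\qquad \Theta(x,\sigma,\tau)\le C\tau d(x)^{-2}\quad\text{if }d(x)\ge2R_0\sqrt\sigma .
\]
By (\ref{mono2}), the first bound yields (\ref{tame}) uniformly on bounded time intervals. The second bound, (\ref{mono2}), and Lemma \ref{small} with $r^2=(t-\sigma)/2$ yield a constant $R_1\ge R_0$ such that
\begin{equation}\label{outer}
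e(v)(x,t)\le Cd(x)^{-2}\qquad\text{if }t>\sigma\text{ and }d(x)\ge\tfrac12R_1\sqrt t .
\end{equation}

Letting $\ep\to0$ along a subsequence gives a limit flow $(u^\sigma,\mu^\sigma)$ on $(\sigma,\infty)$. Letting $\sigma\to0$ along a subsequence then gives a limit flow $(u,\mu)$ on $(0,\infty)$, approximated by a diagonal sequence $v_k=v^{\sigma_k,\ep_k}$. For $\eta\in C_c^\infty(\R^n)$ and $t\le1$, (\ref{en}) gives
\begin{equation}\label{init}
\int\eta^2e(v)(\cdot,t)+\int_\sigma^t\!\!\int\eta^2|\pa_tv|^2\le\int\eta^2|\na u_0^\sigma|^2+C(\eta)t .
\end{equation}
So $u$ is a global weak solution, and $u(\cdot,t)\to u_0$ in $H^1_{loc}$. By (\ref{outer}), the singular sets of $u^\sigma$ and $u$ do not meet the region $d\ge R_1\sqrt t$.

\subsection{Proof of Theorem \ref{main}: the blow-ups at the initial singularities}

Fix $a\in P$, take $a=0$, and write $h_a=h=V(x/\sqrt t)$. We use the variables $y=x/\sqrt t$ and $s=\log t$, and put
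\[
U(y,s)=u^\sigma(x,t),\qquad W=U-V,\qquad R(t)=\sqrt{3\alpha\log(1/t)} .
\]
Where it is smooth, $U$ satisfies
\begin{equation}\label{sim}
\pa_sU=\rho^{-1}{\rm div}(\rho\na U)+A(U)(\na U,\na U).
\end{equation}

{\it Step 1. Gaussian decay of $W$.} We claim that, for suitable $R_1$, $R_2=R_1+1$ and $T_0>0$,
\begin{equation}\label{decay}
|W|+|\na W|+|\pa_sW|\le C|y|^2e^{-3|y|^2/20}\qquad\text{if }\sigma\le t\le T_0,\quad R_2\le|y|\le R(t)+2 .
\end{equation}
We use a barrier, as in \cite{de}. In the region $R_1\sqrt t\le|x|\le1$, the difference $w=u^\sigma-h$ is continuous up to $t=\sigma$. By (\ref{hout}) and (\ref{outer}),
\[
|\pa_tw-\Delta w|\le C|x|^{-1}|\na w|+C|x|^{-2}|w| .
\]
Put $f=|w|^{4/3}$. Where $w\ne0$ we have $\Delta f\ge\frac43|w|^{-2/3}w\cdot\Delta w+\frac49|w|^{-2/3}|\na w|^2$. Hence
\[
(\pa_t-\Delta)f\le C_1|x|^{-2}f .
\]
With $\beta=4\alpha/3$, let
\[
B=e^{-|x|^2/5t}+|x|^\beta+C_2t|x|^{\beta-2}.
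\]
We have $(\pa_t-\Delta)e^{-|x|^2/5t}\ge\frac{|x|^2}{25t^2}e^{-|x|^2/5t}$. Therefore $(\pa_t-\Delta)B\ge C_1|x|^{-2}B$ in the region, if first $C_2$ and then $R_1$ are taken large. On the parabolic boundary $f\le CB$, by (\ref{glue}) and the boundedness of $w$. The maximum principle gives
\[
|w|\le C\big(e^{-3|y|^2/20}+|x|^\alpha\big).
\]
For $|y|\le R(t)+3$ the second term is bounded by a multiple of the first, because $9\alpha/20<\alpha/2$.

Choose $T_0$ so that $R(t)\ge R_2$ and $(R(t)+3)\sqrt t<\frac12t^{1/4}$ for $t\le T_0$. For $(x,t)$ as in (\ref{decay}), consider $Q_r(x,t)$ with $r=\sqrt t/|y|$. On this cylinder $|y|^2$ changes by a bounded amount. If it reaches below time $\sigma$, then it lies over $B_{\sigma^{1/4}}$, where $u_0^\sigma=h(\cdot,\sigma)$, and we extend $u^\sigma$ by $h$ to earlier times. In either case $u^\sigma$ and $h$ are solutions on the cylinder with gradient at most $C/r$. So $w$ solves a linear parabolic system there, whose coefficients are smooth with scale-invariant bounds. Interior Schauder estimates give $r|\na w|+r^2|\pa_tw|\le C\sup|w|$ at $(x,t)$, which proves (\ref{decay}).

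{\it Step 2. The relative entropy.} Let $\chi_R(y)=\chi_0(|y|-R)$, where $\chi_0$ is smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $R\ge R_2$ and $Z\in H^1_{loc}(\R^n;N)$ put
\[
\cE_R(Z)=\int\chi_R\,\rho\,\big(|\na Z|^2-|\na V|^2\big)+2\int\rho\,(Z-V)\cdot\na_{\na\chi_R}V .
\]
The last term makes the dependence on the cutoff quadratic in $Z-V$. Indeed, for $\psi$ compactly supported in $\{|y|\ge R_2\}$, the equation for $V$ gives
\begin{equation}\label{quad}
\int\psi\rho\big(|\na Z|^2-|\na V|^2\big)+2\int\rho\,(Z-V)\cdot\na_{\na\psi}V=\int\psi\rho\,q(Z),
\end{equation}
where $q(Z)=|\na(Z-V)|^2+2(Z-V)\cdot A(V)(\na V,\na V)$. Since $A(V)$ is normal to $N$,
\[
|q(Z)|\le C\big(|Z-V|^2+|\na(Z-V)|^2\big).
\]

Let $\nu_s$ be the part in $\{|y|\le R_1\}$ of the defect measure $t^{1-n/2}(\mu_t^\sigma-|\na u^\sigma|^2dx)$, written in the variable $y$. Put
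\[
\cF_R(s)=\cE_R(U(\cdot,s))+\int\rho\,d\nu_s .
\]
Let $\chi(y,s)=\chi_{R(t)}(y)$. Apply (\ref{wid}) to $v^{\sigma,\ep}$ with $(x_0,t_0)=(0,0)$ and $\eta=\chi$. Drop the term with $|\cD v|^2$, integrate from time $\sigma$, and let $\ep\to0$. The term with $F$ disappears by Lemma \ref{limit} and (\ref{init}). The derivatives of $\chi$ are supported where (\ref{outer}) holds; there $\na v$ converges strongly and $\pa_tv$ weakly. Thus, for almost every $s$,
\[
\int\chi\rho\,\big(|\na U|^2dy+d\nu_s\big)-\int\chi(\cdot,\log\sigma)\,\rho\,|\na V|^2\le\int_{\log\sigma}^s\!\int\rho\,\big(\pa_s\chi\,|\na U|^2-2\pa_sU\cdot\na_{\na\chi}U\big).
\]
Here we used that $W=0$ on the support of $\chi$ at time $\sigma$. Differentiate the other terms of $\cF$ in $s$, and use $\pa_sU=\pa_sW$ and (\ref{quad}) with $\psi=\pa_s\chi$. We obtain
\[
\cF_{R(t)}(s)\le\int_{\log\sigma}^s\!\int\rho\,\big(\pa_s\chi\,q(U)-2\pa_sW\cdot\na_{\na\chi}W\big).
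\]
The derivatives of $\chi$ are bounded. By (\ref{decay}), the inner integral is at most $Ce^{-R(t')^2/30}=C(t')^{\alpha/10}$ at time $t'$. Hence $\cF_{R(t)}(s)\le Ce^{-R(t)^2/30}$. Changing the cutoff by means of (\ref{quad}) and (\ref{decay}), we conclude that
\begin{equation}\label{ent}
\cF_R(s)\le Ce^{-R^2/30}\qquad\text{for }R_2\le R\le R(t)\text{ and almost every }t\in(\sigma,T_0).
\end{equation}

{\it Step 3. Blow-ups are minimizing.} For fixed $R$, averages of $\cF_R$ in $s$ are continuous under convergence of limit flows. So (\ref{ent}), and the bound (\ref{decay}) for $W$ and $\na W$, pass to $(u,\mu)$.

Now let $(\bar u,\bar\mu)$ be a blow-up of $(u,\mu)$ at $(0,0)$, defined for $t>0$, with corresponding $\bar U$ and $\bar\nu_s$. By (\ref{outer}), its singular set lies in $\{|y|\le R_1\}$. Rescaling is a translation in $s$, and $R(t)\to\infty$ as $t\to0$. Hence $\bar U$ satisfies the bound for $W$ and $\na W$ for all $|y|\ge R_2$. Moreover, for almost every $s\in\R$, (\ref{ent}) holds for all integers $R\ge R_2$.

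Fix such an $s$, and let $Z\in H^1_{loc}(\R^n;N)$ agree with $\bar U(\cdot,s)$ outside a ball. For a large integer $R$, put $Z_R=Z$ on $B_R$ and $Z_R=\Pi(V+\chi_R(Z-V))$ outside $B_R$. Then $Z_R=V$ outside $B_{R+1}$, so the minimality of $V$ gives $\cE_{R+1}(Z_R)\ge0$. By (\ref{quad}) and (\ref{decay}), as $R\to\infty$,
\[
0\le\cE_{R-1}(Z)+o(1)=\cF_{R-1}(s)-\int\rho\,d\bar\nu_s+\int\rho\,\big(|\na Z|^2-|\na\bar U|^2\big)+o(1).
\]
With (\ref{ent}) this yields
\[
\int\rho\,d\bar\nu_s\le\int\rho\,\big(|\na Z|^2-|\na\bar U|^2\big).
\]
Taking $Z=\bar U(\cdot,s)$ shows that $\bar\nu_s=0$. Taking general $Z$ shows that $\bar U(\cdot,s)$ is a minimizer.

The right side of (\ref{sim}) therefore vanishes in distributions, and $\bar U$ does not depend on $s$. So $\bar u$ is a minimizing expander. Its initial value is $\varphi_a(x/|x|)$, by (\ref{hout}) and (\ref{decay}). Since $\bar\mu=|\na\bar u|^2dxdt$, the gradients of the rescaled maps converge strongly. This proves part 1.

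\subsection{Proof of Theorem \ref{main}: the singular set}

We first note that the blow-ups just obtained satisfy $\theta\le\theta_N$. By scaling it suffices to consider a point $(y_0,1)$. With $\tau'=\tau/(1-\tau)$,
\[
\theta(y_0,1)=\lim_{\tau\to0}\tau'\int G_{\tau'}\big(y-y_0/\sqrt{1-\tau}\,\big)\,|\na\bar U|^2dy .
\]
The center of the Gaussian differs from $y_0$ by $O(\tau)=o(\sqrt\tau)$. Along a subsequence, $\bar U(y_0+\sqrt{\tau'}\,\cdot)$ converges strongly in $H^1_{loc}$ to a $0$-homogeneous energy minimizing map $f$, by \cite{su,lu}. Since $\int G_1|y|^{-2}dy=\frac1{2(n-2)}$, we get $\theta(y_0,1)=\int G_1|\na f|^2\le\theta_N$.

It follows that for every $\theta_*>\theta_N$ there is $T\in(0,T_0)$ with
\begin{equation}\label{dens}
\theta<\theta_*\qquad\text{on }\R^n\times(0,T).
\end{equation}
Otherwise there are points $(x_j,t_j)$ with $t_j\to0$ and $\theta(x_j,t_j)\ge\theta_*$. They lie in $\Sigma$, so along a subsequence $|x_j-a|\le R_1\sqrt{t_j}$ for one $a\in P$. Blow up at $(a,0)$ with $\lambda_j=\sqrt{t_j}$. By (\ref{usc}), the limit has a point of density at least $\theta_*$, which is impossible.

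If $\theta_N=0$, take $\theta_*=\delta_1$. Then $\Sigma$ does not meet $\{0<t<T\}$, which proves part 2.

Under (\ref{gap}), take $\theta_N<\theta_*<E_N/4\pi$. Lemma \ref{low} gives $\dim\Sigma_t\le n-3$ for every $t\in(0,T)$. If $n=3$, then $\Sigma_t$ is discrete and compact, hence finite.

For almost every $t<T$, the measure $\mu_t-|\na u|^2dx$ is carried by $\Sigma_t$. It vanishes, because $\cH^{n-2}(\Sigma_t)=0$ and $\mu_t(B_r)\le Cr^{n-2}$. Thus $\na v_k\to\na u$ strongly in $L^2_{loc}(\R^n\times(0,T))$, while $\pa_tv_k$ converges weakly. By (\ref{init}), the times near $0$ contribute arbitrarily little to the terms of (\ref{en}) that contain derivatives of $\psi$. Since $u_0^{\sigma_k}\to u_0$ in $H^1_{loc}$, we can pass to the limit in (\ref{stat}) and (\ref{en}), and we obtain (\ref{S}) and (\ref{E}). This proves part 3. \qed

\subsection{Proof of Corollary \ref{cor}}

A nonconstant harmonic two-sphere in $S^k$ is a branched minimal immersion of area at least $4\pi$. So $E_N=8\pi$ for $S^k$ and, by lifting, for $\R P^2$ with the quotient metric. Condition (\ref{gap}) then reads $\theta_N<2$.

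For $n=3$ and $N=S^2$, the classification in \cite{bcl} gives $\theta_N=1$. A minimizing cone into $\R P^2$ lifts to a minimizing cone into $S^2$, so $\theta_N\le1$ in this case too. For $k\ge3$, a minimizing map $f$ into $S^k$ satisfies the stability inequality \cite{su2}
\[
(k-2)\int|\na f|^2\xi^2\le k\int|\na\xi|^2,\qquad\xi\in C_c^\infty(\R^n).
\]
Take radial $\xi$ that are almost optimal in Hardy's inequality, whose constant is $(n-2)^2/4$. This gives $\theta_N\le\frac{k(n-2)}{8(k-2)}$, which is less than $2$ exactly when $n<18-32/k$.

Finally, let $n=3$ and $N=S^2$, and let $x\in\Sigma_t$ have degree $m$. On small spheres about $x$ we have $\int_{\pa B_r}|\na u|^2\ge8\pi|m|$. By lower semicontinuity and (\ref{mono2}), for small $r$,
\[
|m|\le\liminf_{\tau\to0}\tau\int G_\tau(x-y)|\na u(y,t)|^2dy\le\Psi((x,t),r).
\]
Letting $r\to0$ and using (\ref{dens}), we get $|m|<2$. The map $u$ is continuous on $\pa B_1(a)\times[0,T)$, so the degrees of the singular points in $B_1(a)$ add up to $\deg\varphi_a$. All of these points lie within distance $R_1\sqrt t$ of $a$. \qed

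\end{document}
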